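\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hyp}[1]{\ensuremath{(\bm{\mathcal{#1}})}}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The critical embedding for anisotropic Musielak--Orlicz spaces]{On the critical Sobolev embedding for fully anisotropic Musielak--Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Sobolev inequality, with the sharp conjugate function, for convex integrands whose growth depends on both position and direction, and we derive a concentration-compactness principle from it. This settles the endpoint embedding problem for anisotropic variable exponent spaces. The embedding holds for log-H\"older exponents if the largest exponent stays uniformly below the critical one, and it can fail for analytic exponents if the two meet at a single point. For anisotropic double phase integrands we find the exact range of validity, which is smaller than the range given by the usual balance condition.
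\end{abstract}
\maketitle

\section{Introduction}

Let $N\ge2$ and let $\Omega\subset\RN$ be open. The subject of this paper is the energy
\begin{equation}\label{energy}
\int_\Omega\Phi(x,\nabla u)\dd x,
\end{equation}
where the convex integrand may grow at different rates at different points and in different directions. The two standard models are
\begin{equation}\label{models}
\sum_{i=1}^N|\xi_i|^{p_i(x)}\qquad\text{and}\qquad\sum_{i=1}^N\big(|\xi_i|^{p_i}+a(x)|\xi_i|^{q_i}\big).
\end{equation}
Such energies describe media that are both inhomogeneous and anisotropic. They generate the fully anisotropic Musielak--Orlicz spaces, which have an extensive theory of existence \cite{CGSW} and of approximation \cite{BC,Has}. A basic question is how integrable $u$ must be when \eqref{energy} is finite. The answer determines what critical growth means for the associated equations.

The answer is known when only one of the two dependences is present. For the first model in \eqref{models} with constant exponents, Troisi \cite{Tro} found the critical exponent $\bar p^*=N\bar p/(N-\bar p)$, where $\bar p$ is the harmonic mean of the $p_i$. Cianchi \cite{Cia} obtained the sharp Sobolev conjugate of every $\Phi$ that is independent of $x$. For integrands depending on $x$ and $|\xi|$ only, the critical embedding was proved for variable exponents in \cite{ER,FSZ} and \cite[Section 8.3]{DHHR}, and for double phase functions by Ho--Winkert \cite{HW} and Ha--Ho \cite{HH}. Cianchi--Diening \cite{CD} treated general isotropic integrands and showed that the conjugate can be computed separately at each $x$.

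When both dependences are present, the results known to us stop short of the critical growth. For the first model, Mih\u ailescu--Pucci--R\u adulescu \cite{MPR} used constant exponents built from the numbers $\inf p_i$. Fan \cite{Fan} proved embeddings into $L^{s(\cdot)}$ under the strict inequality $s<\max\{\bar p^*,p_M\}$, where $p_M=\max_ip_i$. The concentration-compactness principle of \cite{CRR} concerns the smaller exponent $(\min_ip_i)^*$. To our knowledge the endpoint $s=\bar p^*(\cdot)$ has remained open, and so has the problem for general $\Phi$. Neither of the two general methods applies. The symmetrization in \cite{Cia} destroys the dependence on $x$, and the Riesz potential in \cite{CD} sees only the length of the gradient.

The first goal of this paper is to prove the critical embedding for general doubling integrands, with Cianchi's conjugate computed at each point. Some continuity in $x$ is needed. The customary hypothesis, called (A1) or the balance condition \cite{BC,CD,Has}, asks that the convex body $\{\Phi(x,\cdot)\le\lambda\}$ be essentially constant on \emph{balls} of volume $1/\lambda$. We replace the ball by a dilate of the \emph{polar body} of comparable volume. The new condition reduces to (A1) for isotropic integrands and is automatic for integrands independent of $x$. We also show that the resulting target is optimal among those that obey the same continuity condition.

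The proof starts from the device used by Ha--Ho \cite[Section 2]{HH}, which goes back to \cite{FSZ}. One applies the embedding of $W^{1,1}$ into $L^{N/(N-1)}$ to a composite function $F(x,u(x))$ and treats the $x$-derivative of $F$ as a lower order term. In our setting the relevant geometry changes with the size of the gradient, so we apply the device once for each dyadic energy level. The composite functions are truncations, in the manner of Maz'ya \cite{Maz}, between consecutive Lipschitz graphs. The distance between two graphs is determined by the energy of $u$ between them, and this choice produces the sharp conjugate, including its exponential cases. Truncation and regularization in $x$ are also used in \cite{CD}. Our covering argument is that of H\"ormander for slowly varying metrics \cite[Section 1.4]{Hor}.

The second goal is to describe the loss of compactness in this embedding. As in \cite{HH}, the critical embedding leads to a principle of the type introduced by Lions \cite{Lio}. For constant anisotropic exponents such a principle is due to El Hamidi--Rakotoson \cite{EHR}.

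The last goal is to decide what happens for the models \eqref{models}. For log-H\"older exponents we prove the endpoint embedding when $\inf(1/p_M-1/\bar p^*)>0$, which is no restriction in the plane. Troisi's inequality needs no such gap. Nevertheless, for $N\ge3$ we give analytic exponents for which the gap closes at one point and the embedding fails. For the double phase model with $q_i=\theta p_i$, the embedding holds for all weights $a\in C^{0,\alpha}$ exactly when
\[
\theta\le1+\alpha\Big(\frac1{p_M}-\frac1{\bar p^*}\Big).
\]
Unless all $p_i$ coincide, this is more restrictive than the bound $\theta\le1+\alpha/N$ that gives (A1). Thus the direct anisotropic analogue of the theorem of \cite{CD} is false.

Section~\ref{S2} introduces the spaces and the hypotheses. The embedding and its optimality (Theorems~\ref{T.main} and \ref{T.opt}) are proved in Section~\ref{S3}, and the concentration-compactness principle (Theorem~\ref{T.ccp}) in Section~\ref{S4}. Section~\ref{S5} treats the two models (Theorems~\ref{T.var}--\ref{T.dp}).

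\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $N':=N/(N-1)$ and $t_+:=\max\{t,0\}$. The closed ball of radius $\rho$ about the origin is $B_\rho$, and $|E|$ is the Lebesgue measure of $E$.
\item A \emph{body} is a compact convex set $K=-K\subset\RN$ with interior points. Its gauge is $|\xi|_K:=\inf\{t>0:\xi\in tK\}$, and its polar is $K^\circ:=\{z:z\cdot\xi\le1\text{ for all }\xi\in K\}$.
\item $c,C,C_i$ are positive constants depending only on the data, and $f\approx g$ means $cg\le f\le Cg$.
\end{itemize}

\section{Anisotropic Musielak--Orlicz spaces}\label{S2}

\subsection{Sublevel bodies and cells}${}$

\medskip
Let $\Phi:\Omega\times\RN\to[0,\infty)$. For $x\in\Omega$ and $\lambda\ge1$ put
\[
K_\lambda(x):=\{\xi:\Phi(x,\xi)\le\lambda\},\qquad r_\lambda(x):=\Big(\frac{|K_\lambda(x)|}{\lambda}\Big)^{1/N},\qquad W_\lambda(x):=r_\lambda(x)K_\lambda(x)^\circ .
\]
We call $W_\lambda(x)$ the \emph{cell} of level $\lambda$ at $x$. Our hypotheses involve two constants $L\ge1$ and $\delta\in(0,1]$.
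\begin{enumerate}
\item[\hyp A] $\Phi$ is measurable in $x$. For every $x\in\Omega$, the function $\Phi(x,\cdot)$ is convex and even, $\Phi(x,0)=0$, and $B_{1/L}\subset K_1(x)\subset B_L$.
\item[\hyp D] $\Phi(x,2\xi)\le L(\Phi(x,\xi)+1)$ for all $x\in\Omega$ and $\xi\in\RN$.
\item[\hyp W] If $\lambda\ge1$, $x,y\in\Omega$ and $y-x\in\delta W_\lambda(x)$, then $L^{-1}K_\lambda(x)\subset K_\lambda(y)\subset LK_\lambda(x)$.
\end{enumerate}
By convexity, for $1\le s\le\lambda$,
\begin{equation}\label{gauge}
K_s(x)\subset K_\lambda(x)\subset\frac\lambda sK_s(x)\qquad\text{and}\qquad|\xi|_{K_\lambda(x)}\le1+\frac{\Phi(x,\xi)}\lambda .
\end{equation}
Condition \hyp D gives $2K_\lambda(x)\subset K_{2L\lambda}(x)$. Summing a geometric series, we get
\begin{equation}\label{sum}
K_1(x)+K_2(x)+K_4(x)+\dots+K_{2^k}(x)\subset CK_{2^k}(x),\qquad k\ge0,
\end{equation}
with $C$ depending only on $L$.

By John's theorem, every body $K$ satisfies $\mathcal E\subset K\subset\sqrt N\mathcal E$ for a centered ellipsoid $\mathcal E$. Hence $|K||K^\circ|\approx1$, so that
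\begin{equation}\label{vol}
|W_\lambda(x)|\approx1/\lambda .
\end{equation}
Moreover, a linear change of variables in the classical Sobolev inequality gives
\begin{equation}\label{L1}
\|g\|_{L^{N'}(\RN)}\le C(N)\,|K|^{1/N}\int_{\RN}|\nabla g|_K\dd x,\qquad g\in W^{1,1}(\RN).
\end{equation}

If $\Phi$ is radial in $\xi$, then $W_\lambda(x)$ is the ball of radius $(|B_1|/\lambda)^{1/N}$, and \hyp W is condition (A1). In general \hyp W requires no product structure, and it allows the directions of anisotropy to rotate.

\begin{example}
Let $\Phi(x,\xi)=\sum_{j=1}^m|b_j(x)\cdot\xi|^{p_j}$, where $1\le p_1\le\dots\le p_m$ and the $b_j$ are bounded $\alpha$-H\"older vector fields with $\sum_j|b_j(x)\cdot\xi|\ge|\xi|$. Suppose that $\Gamma:=\frac1{p_1}-\frac1{p_m}\le\frac{\alpha}{(1+\alpha)N}$. Since $B_{c\lambda^{1/p_m}}\subset K_\lambda(x)\subset B_{C\lambda^{1/p_1}}$, we have $\diam W_\lambda(x)\le C\lambda^{\Gamma-1/N}\le C\lambda^{-\Gamma/\alpha}$. Hence $|(b_j(x)-b_j(y))\cdot\xi|\le C\lambda^{1/p_m}$ if $y-x\in W_\lambda(x)$ and $\xi\in K_\lambda(x)\cup K_\lambda(y)$. This gives \hyp W.
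\end{example}

\subsection{The Sobolev conjugate}${}$

\medskip
For $\lambda,t\ge0$, writing $\hat s:=\max\{s,1\}$, define
\begin{equation}\label{conj}
h(x,\lambda):=\Big(\int_0^\lambda\frac{r_{\hat s}(x)^{N'}}{\hat s}\dd s\Big)^{1/N'},\qquad\Phi_N(x,t):=\inf\{\lambda\ge0:h(x,\lambda)\ge t\}\in[0,\infty].
\end{equation}
The integrand equals $|\hat s^{-1}K_{\hat s}(x)|^{1/(N-1)}$, which is nonincreasing by \eqref{gauge}. Thus $h(x,\cdot)$ is concave and increasing, $\Phi_N(x,\cdot)$ is convex, and
\[
\Phi_N(x,t)\le\lambda\iff t\le h(x,\lambda).
\]
For fixed $x$, the function $\Phi_N(x,\cdot)$ is equivalent near infinity to the conjugate of $\Phi(x,\cdot)$ in \cite{Cia}; the two definitions are related by an integration by parts. The monotonicity of the integrand also gives, for $\lambda\ge1$ and $k\ge0$,
\begin{equation}\label{dyadic}
r_\lambda(x)\le h(x,\lambda),\qquad\frac12\sum_{i=0}^kr_{2^i}(x)^{N'}\le h(x,2^k)^{N'}\le2\sum_{i=0}^kr_{2^i}(x)^{N'} .
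\end{equation}

Away from the exponential range, $\Phi_N$ can be read off from $r_\lambda$. Consider the following condition on a function $\mathcal G:\Omega\times[0,\infty)\to[0,\infty)$.
\begin{enumerate}
\item[\hyp G] $\mathcal G$ is measurable in $x$ and convex in $t$, $\mathcal G(x,0)=0$, $\mathcal G(x,2t)\le C\mathcal G(x,t)$, and $\mathcal G(x,r_\lambda(x))\approx\lambda$ for $x\in\Omega$ and $\lambda\ge1$.
\end{enumerate}

\begin{lemma}\label{L.G}
If \hyp A and \hyp G hold, then $1+\mathcal G\approx1+\Phi_N$.
\end{lemma}
\begin{proof}
There is $Q\ge1$ such that $\mathcal G(x,bt)\le C\max\{b,b^Q\}\mathcal G(x,t)$ for all $b>0$. Taking $t=r_s(x)$ and $b=r_\lambda(x)/r_s(x)$, we find $r_s(x)\le C(s/\lambda)^{1/Q}r_\lambda(x)$ for $1\le s\le\lambda$. By \eqref{conj} and \eqref{dyadic}, $h(x,\lambda)\approx r_\lambda(x)$, and this quantity tends to infinity with $\lambda$. Hence $\mathcal G(x,h(x,\lambda))\approx\lambda$ for $\lambda\ge1$, which is the assertion for $t\ge h(x,1)$. For smaller $t$ both functions are bounded.
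\end{proof}

We use the Luxemburg norm $\|\nabla u\|_\Phi:=\inf\{\tau>0:\int_\Omega\Phi(x,\nabla u/\tau)\dd x\le1\}$, and we define $\|u\|_\Theta$ in the same way for scalar integrands $\Theta(x,|u|)$. Our function space is
\[
X^\Phi(\Omega):=\big\{u\in W^{1,1}_{\rm loc}(\RN):\ u=0\text{ a.e. outside }\Omega,\ \|\nabla u\|_\Phi<\infty\big\}.
\]
No density of smooth functions will be needed.

\section{The critical embedding}\label{S3}

\subsection{Statements of the embedding theorems}${}$

\medskip
For $u\in X^\Phi(\Omega)$ set
\[
D(u):=|\{u\ne0\}|+\int_\Omega\Phi(x,\nabla u)\dd x .
\]

\begin{theorem}\label{T.main}
Let \hyp A, \hyp D and \hyp W hold. There are $\eps_0\in(0,1)$ and $C_0>0$, depending only on $N$, $L$ and $\delta$, such that
\begin{equation}\label{main}
\int_\Omega\Phi_N\Big(x,\frac{|u|}{C_0D(u)^{1/N}}\Big)\dd x\le D(u)
\end{equation}
for every $u\in X^\Phi(\Omega)$ with $0<D(u)\le\eps_0$.
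\end{theorem}

The smallness assumption disappears in the norm form of the inequality.

\begin{corollary}\label{C.norm}
Let \hyp A, \hyp D and \hyp W hold, and let $B>0$. There is $C_B>0$ with the following properties for all $u\in X^\Phi(\Omega)$.
\begin{enumerate}
\item[(i)] If $|\{u\ne0\}|\le B$, then $\|u\|_{\Phi_N}\le C_B\|\nabla u\|_\Phi$. In particular, $X^\Phi(\Omega)\hookrightarrow L^{\Phi_N}(\Omega)$ when $|\Omega|<\infty$.
\item[(ii)] If \hyp G holds and $|\{|u|>1\}|+\int_\Omega\Phi(x,\nabla u)\dd x\le B$, then $\int_{\{|u|>1\}}\mathcal G(x,|u|)\dd x\le C_B$.
\end{enumerate}
\end{corollary}

One cannot expect optimality among targets with arbitrary dependence on $x$. For example, Hardy's inequality does not follow from the embedding of $W^{1,p}$ into $L^{p^*}$. We therefore impose on the target the continuity that we imposed on $\Phi$. Let $\Theta:\RN\times[0,\infty)\to[0,\infty]$ be measurable, convex in $t$, and such that $\Theta(x,0)=0$. We call $\Theta$ \emph{regular} if there is $L'\ge1$ such that
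\[
\Theta(y,t)\le\lambda\ \Longrightarrow\ \Theta(x,t/L')\le\lambda\qquad\text{whenever }\lambda\ge1\text{ and }y-x\in\delta W_\lambda(x).
\]

\begin{theorem}\label{T.opt}
Let \hyp A, \hyp D and \hyp W hold with $\Omega=\RN$. Then $\Phi_N$ is regular. Suppose that $\Theta$ is regular and that $\|u\|_\Theta\le C\|\nabla u\|_\Phi$ for all compactly supported Lipschitz functions $u$ with $|\{u\neq0\}|\le1$. Then there is $C'>0$ such that
\[
\Theta(x,t/C')\le1+\Phi_N(x,t)\qquad\text{for all }x\in\RN,\ t\ge0.
\]
\end{theorem}

\subsection{Proofs of the embedding theorems}${}$

\medskip
We first work at a single energy level.

\begin{lemma}\label{L.level}
Let \hyp A and \hyp W hold, and let $\lambda\ge1$. There is $C_1=C_1(N,L,\delta)$ such that the following assertions hold.
\begin{enumerate}
\item[(i)] There is a bounded Lipschitz function $\varrho_\lambda$ on $\RN$, with positive infimum, such that $r_\lambda\le\varrho_\lambda\le C_1r_\lambda$ in $\Omega$ and $\nabla\varrho_\lambda(x)\in C_1K_\lambda(x)$ for a.a. $x\in\Omega$.
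\item[(ii)] Every $f\in W^{1,1}(\RN)$ that vanishes a.e. outside $\Omega$ satisfies
\[
\lambda^{-1/N}\|f\|_{L^{N'}(\Omega)}\le C_1\int_\Omega\big(r_\lambda(x)|\nabla f|_{K_\lambda(x)}+|f|\big)\dd x .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We omit the index $\lambda$. If $x,y\in\Omega$ and $|x-y|_{W(y)}\le\delta$, then \hyp W yields
\begin{equation}\label{slow}
L^{-1}r(y)\le r(x)\le Lr(y),\qquad L^{-2}|\cdot|_{W(y)}\le|\cdot|_{W(x)}\le L^2|\cdot|_{W(y)} .
\end{equation}
Put $\kappa:=\delta/(2L^2)$. Let $Y\subset\Omega$ be a maximal set such that $|y-y'|_{W(y)}>\kappa$ for all distinct $y,y'\in Y$. For $y\in Y$ define
\[
U_y:=y+\delta W(y),\qquad\chi_y(x):=\min\big\{1,\big(2-2\delta^{-1}|x-y|_{W(y)}\big)_+\big\}.
\]
The function $\chi_y$ is supported in $U_y$. Since $r(y)|z|_{W(y)}=\max_{\xi\in K(y)}z\cdot\xi$, we have
\begin{equation}\label{chi}
r(y)|\nabla\chi_y|_{K(y)}\le2/\delta\quad\text{a.e.}
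\end{equation}

Let $x\in\Omega$. By maximality, some $y\in Y$ satisfies $|x-y|_{W(y)}\le\kappa$ or $|x-y|_{W(x)}\le\kappa$. In both cases $|x-y|_{W(y)}\le\delta/2$ by \eqref{slow}, so $\chi_y(x)=1$. Next consider all $y\in Y$ with $x\in U_y$. In the norm $|\cdot|_{W(x)}$ these points lie within distance $L^2\delta$ of $x$, and their mutual distances exceed $\kappa L^{-2}$. Comparing volumes, we see that there are at most $(1+4L^6)^N$ of them.

To prove (i), set
\[
\varrho:=\max\Big\{\inf_\Omega r,\ L\sum_{y\in Y}r(y)\chi_y\Big\}.
\]
We have $B_{1/L}\subset K(x)\subset B_{\lambda L}$ for all $x\in\Omega$. Hence $Y$ is uniformly discrete, the sets $U_y$ have bounded diameters, and $\varrho$ is bounded and Lipschitz with positive infimum. Only these qualitative statements involve constants that depend on $\lambda$. In $\Omega$ the second entry of the maximum is at least $r$, so it equals $\varrho$. The estimates in (i) now follow from \eqref{slow}, \eqref{chi}, \hyp W and the bounded overlap.

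To prove (ii), apply \eqref{L1} with $g=\chi_yf$ and $K=K(y)$. Since $|K(y)|^{1/N}=\lambda^{1/N}r(y)$, we get
\[
\lambda^{-1/N}\|\chi_yf\|_{L^{N'}}\le C\int_{\RN} r(y)|\nabla(\chi_yf)|_{K(y)}\dd x\le C\int_{U_y\cap\Omega}\big(r(x)|\nabla f|_{K(x)}+|f|\big)\dd x .
\]
Now sum over $y$, using $|f|\le\sum_y\chi_y|f|$ and the bounded overlap.
\end{proof}

From now on in this section we abbreviate $K^k:=K_{2^k}$, $W^k:=W_{2^k}$, $R_k:=r_{2^k}$ and $\rho_k:=\varrho_{2^k}$.

\begin{proof}[\textbf{Proof of Theorem~\ref{T.main}}]
Since $\Phi(x,\cdot)$ is even, we may assume $u\ge0$. Write $D:=D(u)$, and note that $\nabla u\in L^1(\RN)$ by \eqref{gauge} and \hyp A. Let $M\ge1$ be a constant to be fixed in terms of $N,L,\delta$, and put $\eps_0:=M^{-N}/2$.

We construct numbers $\gamma_k\ge0$ and Lipschitz functions $t_k$ with
\[
t_0=0,\qquad t_{k+1}=t_k+M\gamma_k\rho_k .
\]
Suppose $t_k$ is known, and set $E_k:=\{u>t_k\}$ and $m_k:=2^k|E_k|$. The function
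\[
F(\gamma):=\Big(m_k+\int_{\{t_k<u<t_k+M\gamma\rho_k\}}\Phi(x,\nabla u)\dd x\Big)^{1/N},\qquad\gamma\ge0,
\]
is nonnegative, nondecreasing and bounded. Therefore $\gamma_k:=\sup\{\gamma\ge0:\gamma\le F(\gamma)\}$ is a fixed point of $F$; continuity is not needed for this. With this choice,
\begin{equation}\label{fixed}
\gamma_k^N=m_k+e_k,\qquad\text{where}\quad e_k:=\int_{A_k}\Phi(x,\nabla u)\dd x,\quad A_k:=\{t_k<u<t_{k+1}\}.
\end{equation}
The sets $A_k$ are pairwise disjoint, so $m_0+\sum_ke_k\le D$.

\medskip
\textbf{Claim 1:} \textit{If $M$ is large enough, then $m_{k+1}\le\frac12\gamma_k^N$ and $\sum_{i=0}^k\gamma_i^N\le2D$ for all $k\ge0$.}

\medskip
Assume that $m_{i+1}\le\frac12\gamma_i^N$ for $0\le i<k$. By \eqref{fixed},
\[
\sum_{i=0}^k\gamma_i^N\le m_0+\sum_{i=0}^ke_i+\frac12\sum_{i=0}^{k-1}\gamma_i^N ,
\]
which gives the second inequality. In particular, $M\gamma_i\le M(2\eps_0)^{1/N}=1$ for $i\le k$. Lemma~\ref{L.level}(i) and \eqref{sum} then show that
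\begin{equation}\label{gradt}
|\nabla t_k(x)|_{K^k(x)}\le C_2\quad\text{for a.a. }x\in\Omega,
\end{equation}
where $C_2$ does not depend on $k$ or $M$.

If $\gamma_k=0$, then $m_k=m_{k+1}=0$. Otherwise consider the composite function
\[
f:=\min\Big\{\frac{(u-t_k)_+}{\rho_k},\,M\gamma_k\Big\}.
\]
It satisfies $0\le f\le1$, vanishes outside $E_k$, and equals $M\gamma_k$ on $E_{k+1}$. Its gradient vanishes a.e. outside $A_k$, and
\[
\rho_k\nabla f=\nabla u-\nabla t_k-f\nabla\rho_k\quad\text{a.e. in }A_k .
\]
Thus $f\in W^{1,1}(\RN)$. By \eqref{gauge}, \eqref{gradt} and Lemma~\ref{L.level}(i),
\[
R_k(x)|\nabla f|_{K^k(x)}\le2^{-k}\Phi(x,\nabla u)+1+C_2+C_1\quad\text{a.e. in }A_k .
\]
Lemma~\ref{L.level}(ii) and \eqref{fixed} now give
\[
2^{-k/N}M\gamma_k|E_{k+1}|^{1/N'}\le C_3\big(|E_k|+2^{-k}e_k\big)=C_32^{-k}\gamma_k^N ,
\]
with $C_3=C_3(N,L,\delta)\ge1$. Equivalently, $2^k|E_{k+1}|\le(C_3/M)^{N'}\gamma_k^N$. The choice $M:=4C_3$ yields $m_{k+1}\le\frac12\gamma_k^N$, and Claim~1 follows by induction.

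\medskip
\textbf{Claim 2:} \textit{$t_{k+1}(x)\le C_4D^{1/N}h(x,2^k)$ for all $x\in\Omega$ and $k\ge0$.}

\medskip
By Lemma~\ref{L.level}(i) and H\"older's inequality,
\[
t_{k+1}(x)\le MC_1\sum_{i=0}^k\gamma_iR_i(x)\le MC_1\Big(\sum_{i=0}^k\gamma_i^N\Big)^{1/N}\Big(\sum_{i=0}^kR_i(x)^{N'}\Big)^{1/N'} .
\]
So Claim~2 follows from Claim~1 and \eqref{dyadic}.

\medskip
By Claim~1 and \eqref{fixed}, $\sum_k2^k|E_k|\le2D$. Hence the sets $E_k\setminus E_{k+1}$ cover $\{u>0\}$ up to a null set. On $E_k\setminus E_{k+1}$ we have $u\le t_{k+1}$, so that $\Phi_N(x,u/(C_4D^{1/N}))\le2^k$ by Claim~2. Consequently,
\[
\int_\Omega\Phi_N\Big(x,\frac u{C_4D^{1/N}}\Big)\dd x\le\sum_{k\ge0}2^k|E_k|\le2D .
\]
By convexity, \eqref{main} holds with $C_0:=2C_4$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{C.norm}}]
Suppose that $|\{|u|>1\}|+\int_\Omega\Phi(x,\nabla u)\dd x\le B$. The function $v:=(|u|-1)_+$ vanishes outside a set of finite measure, and $\|\nabla v\|_{L^1}\le LB$ by \eqref{gauge}. The classical Sobolev inequality gives $\|v\|_{L^{N'}}\le CB$. So there is $T\ge1$, depending only on $B$ and the data, such that $|\{|u|>T\}|\le\eps_0/2$.

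Put $\tau:=\min\{1,\eps_0/(2B)\}$ and $w:=\tau(|u|-T)_+$. Then $D(w)\le\eps_0$, and Theorem~\ref{T.main} gives $\int_\Omega\Phi_N(x,w/C_0)\dd x\le1$. We have $|u|\le2\max\{T,w/\tau\}$, and $h(x,1)=r_1(x)\ge c$ by \hyp A. Therefore, for a suitable $C_B'$,
\begin{equation}\label{plus}
\int_\Omega\big(\Phi_N(x,|u|/C_B')-1\big)_+\dd x\le1 .
\end{equation}
Assertion (ii) follows from \eqref{plus}, Lemma~\ref{L.G} and the doubling property of $\mathcal G$. For (i), let $\|\nabla u\|_\Phi<1$ and $|\{u\ne0\}|\le B$. Applying \eqref{plus} with $B+1$ in place of $B$, we get $\int_\Omega\Phi_N(x,|u|/C'_{B+1})\dd x\le B+1$. Convexity and the homogeneity of the norms complete the proof.
\end{proof}

\begin{remark}
Condition \hyp D entered only through \eqref{gradt}, and it can be dropped in the two previously known cases. If $\Phi$ does not depend on $x$, take $\rho_k=R_k$, which is constant. If $\Phi$ is radial in $\xi$, run the proof with the larger balls
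\[
\widetilde K^k(x):=\bigcup_{i\le k}2^{(k-i)/(2N)}K^i(x).
\]
They satisfy \eqref{sum} and the gauge estimate in \eqref{gauge}. They also satisfy \hyp W, because the cells are unchanged and decrease with $k$. Finally, $\widetilde R_k^{N'}\le\sum_{i\le k}2^{-(k-i)N'/(2N)}R_i^{N'}$, so Claim~2 persists. Thus, for finite integrands and functions vanishing outside a set of finite measure, the argument recovers the embeddings of both \cite{Cia} and \cite{CD}.
\end{remark}

\begin{proof}[\textbf{Proof of Theorem~\ref{T.opt}}]
Fix $x\in\RN$ and $\lambda\ge1$, and let $2^k\le\lambda<2^{k+1}$. By \eqref{dyadic} and concavity, the Lipschitz function $H_k:=(\sum_{i\le k}\rho_i^{N'})^{1/N'}$ satisfies $H_k\approx h(\cdot,\lambda)$. By \eqref{sum} and \hyp W, for a.a. $z\in x+\delta W_\lambda(x)$,
\[
\nabla H_k(z)=\sum_{i=0}^k\Big(\frac{\rho_i(z)}{H_k(z)}\Big)^{N'-1}\nabla\rho_i(z)\in CK_\lambda(z)\subset CLK_\lambda(x).
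\]
Hence $H_k(y)\le H_k(x)+Cr_\lambda(x)$ for all $y$ in the convex set $x+\delta W_\lambda(x)$. By \eqref{dyadic}, $h(y,\lambda)\le Ch(x,\lambda)$ for these $y$. This says that $\Phi_N$ is regular.

Now let $\Theta$ be as in the statement. Put $H:=(\sum_{i\le k}R_i(x)^{N'})^{1/N'}$ and $\gamma_i:=(R_i(x)/H)^{N'-1}$. Then $H\approx h(x,\lambda)$, $\sum_{i\le k}\gamma_i^N=1$ and $\sum_{i\le k}\gamma_iR_i(x)=H$. For $c_0\in(0,\delta]$ define
\[
u(y):=\sum_{i=0}^k\Big(c_0\gamma_iR_i(x)-\max_{\xi\in K^i(x)}\xi\cdot(y-x)\Big)_+ .
\]
The $i$-th term is supported in $V_i:=x+c_0\gamma_iW^i(x)$. By \eqref{vol} we can fix $c_0=c_0(N,\delta)$ so that $\sum_i2^i|V_i|\le1$. In particular $|\{u\ne0\}|\le1$.

For a.a. $y\in V_i$, the gradient of the $i$-th term lies in $K^i(x)\subset LK^i(y)$. If $j$ is the largest index with $y\in V_j$, then \eqref{sum} gives $\nabla u(y)\in CK^j(y)$. Therefore
\[
\int_{\RN}\Phi(y,\nabla u/C)\dd y\le\sum_j2^j|V_j|\le1,
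\]
and the assumption on $\Theta$ yields $\int_{\RN}\Theta(y,u/C)\dd y\le1$ with a larger $C$.

On the other hand, $u(x)=c_0H$ and $R_k(x)\le H$, while $\nabla u\in CK^k(x)$ a.e. by \eqref{sum}. So $u\ge c_0H/2$ on $x+c_1W^k(x)$ for some $c_1\in(0,\delta]$ depending only on the data. By \eqref{vol}, some point $y$ of this set satisfies $\Theta(y,H/C)\le C2^k$. Convexity and regularity now give $\Theta(x,h(x,\lambda)/C')\le2^k\le\lambda$. If $\Phi_N(x,t)<\infty$, we take $\lambda=\max\{1,\Phi_N(x,t)\}$ and obtain the assertion. Otherwise there is nothing to prove.
\end{proof}

\section{The concentration-compactness principle}\label{S4}

\subsection{Statement of the principle}${}$

\medskip
To localize the embedding we need the cells to shrink:
\begin{enumerate}
\item[\hyp S] $d_\lambda:=\sup_{x\in\Omega}\diam W_\lambda(x)\to0$ as $\lambda\to\infty$.
\end{enumerate}

\begin{theorem}\label{T.ccp}
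Let $\Omega$ be bounded, and let \hyp A, \hyp D, \hyp W, \hyp G and \hyp S hold. Let $u_n\in X^\Phi(\Omega)$ satisfy $\int_\Omega\Phi(x,\nabla u_n)\dd x\le B$ and $u_n\rightharpoonup u$ in $W^{1,1}(\RN)$. Assume that
\[
\Phi(\cdot,\nabla u_n)\overset*\rightharpoonup\mu\qquad\text{and}\qquad\mathcal G(\cdot,|u_n|)\overset*\rightharpoonup\nu
\]
as measures on $\overline\Omega$. Then there are at most countably many distinct points $x_j\in\overline\Omega$ and numbers $\mu_j,\nu_j>0$ such that
\[
\nu=\mathcal G(\cdot,|u|)+\sum_j\nu_j\delta_{x_j},\qquad\mu\ge\Phi(\cdot,\nabla u)+\sum_j\mu_j\delta_{x_j},\qquad\nu_j\le C\mu_j^{1+1/N},
\]
where $C$ depends only on $B$ and the data.
\end{theorem}

\subsection{Proof of the principle}${}$

\medskip
The next lemma controls the errors produced by cut-off functions.

\begin{lemma}\label{L.cut}
Let \hyp A, \hyp G and \hyp S hold, and let $R>0$. Then $\Phi(x,t\xi)/\mathcal G(x,t)\to0$ as $t\to\infty$, uniformly for $x\in\Omega$ and $|\xi|\le R$.
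\end{lemma}
\begin{proof}
By \eqref{gauge} and \hyp A, the function $\lambda\mapsto r_\lambda(x)$ is continuous and at most $C\lambda$. By \hyp G it is unbounded. So every large $t$ equals $r_\lambda(x)$ for some $\lambda\ge t/C$. Taking polars in $W_\lambda(x)\subset B_{d_\lambda}$ gives $B_{t/d_\lambda}\subset K_\lambda(x)$. Once $Rd_\lambda\le1$, convexity yields $\Phi(x,t\xi)\le Rd_\lambda\lambda\le CRd_\lambda\,\mathcal G(x,t)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T.ccp}}]
Since $r_1\approx1$, the function $\mathcal G$ is bounded on $\Omega\times[0,T]$ for each $T$. By Corollary~\ref{C.norm}, the integrals $\int_\Omega\mathcal G(x,|u_n|)\dd x$ are bounded. By Rellich's theorem $u_n\to u$ in $L^1$, so Fatou's lemma gives $\bar\nu:=\nu-\mathcal G(\cdot,|u|)\ge0$. The weak lower semicontinuity of convex integrals gives $\mu\ge\Phi(\cdot,\nabla u)$.

Let $\phi:\RN\to[0,1]$ be Lipschitz, and put $w_n:=\phi\,(|u_n|-T)_+$. On $\{|u_n|>T\}$, convexity and \hyp D imply
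\[
\Phi(x,\nabla w_n)\le L\big(\phi\,\Phi(x,\nabla u_n)+\Phi(x,|u_n|\nabla\phi)+1\big).
\]
Let $o(1)$ denote quantities that tend to zero as $T\to\infty$, uniformly in $n$. Then $|\{|u_n|>T\}|=o(1)$, and Lemma~\ref{L.cut} shows that
\begin{equation}\label{Dw}
D(w_n)\le L\int_\Omega\phi\,\Phi(x,\nabla u_n)\dd x+o(1).
\end{equation}
With $\tau:=\eps_0/(2LB+2)$ and $T$ large, we have $D_n:=D(\tau w_n)\le\min\{\eps_0,D(w_n)\}$. If $D_n>0$, Theorem~\ref{T.main} and Lemma~\ref{L.G} give $\int_\Omega\mathcal G(x,\tau w_n/(C_0D_n^{1/N}))\dd x\le CD_n$. By the convexity and doubling of $\mathcal G$, in all cases
\begin{equation}\label{Gw}
\int_\Omega\mathcal G(x,w_n)\dd x\le CD(w_n)^{1+1/N},
\end{equation}
with $C$ independent of $\phi$, $T$ and $n$.

Let $E\subset\overline\Omega$ be compact, and suppose that $\phi=1$ on an open set $U\supset E$. In $U\cap\Omega$ we have
\[
\mathcal G(x,|u_n|)\le\mathcal G(x,\min\{|u_n|,2T\})+\mathcal G(x,2w_n).
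\]
The first term on the right converges in $L^1(\Omega)$ to a function not exceeding $\mathcal G(x,|u|)$. Letting $n\to\infty$ and then $T\to\infty$, we deduce from \eqref{Dw} and \eqref{Gw} that
\[
\nu(E)\le\int_{U\cap\Omega}\mathcal G(x,|u|)\dd x+C\Big(\int_{\overline\Omega}\phi\dd\mu\Big)^{1+1/N}.
\]
Shrinking $U$ and the support of $\phi$ to $E$ gives
\begin{equation}\label{rev}
\bar\nu(E)\le C\mu(E)^{1+1/N}.
\end{equation}
By inner regularity, \eqref{rev} holds for all Borel sets.

For any $\eps>0$, the complement of the set of atoms of $\mu$ splits into finitely many Borel sets of $\mu$-measure at most $\eps$. By \eqref{rev}, its $\bar\nu$-measure is at most $C\eps^{1/N}\mu(\overline\Omega)$, and hence is zero. Thus $\bar\nu=\sum_j\nu_j\delta_{x_j}$, and \eqref{rev} gives the bound for $\nu_j$ with $\mu_j:=\mu(\{x_j\})$. The lower bound for $\mu$ follows because $\Phi(\cdot,\nabla u)$ and $\sum_j\mu_j\delta_{x_j}$ are mutually singular.
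\end{proof}

\section{Variable exponent and double phase integrands}\label{S5}

\subsection{Statements of the results for the two models}${}$

\medskip
Given bounded continuous exponents $p_1,\dots,p_N:\Omega\to[1,\infty)$, put
\[
p_M:=\max_ip_i,\qquad\frac1{\bar p}:=\frac1N\sum_{i=1}^N\frac1{p_i},\qquad\sigma:=\frac1{p_M}-\frac1{\bar p}+\frac1N .
\]
Where $\bar p<N$ we have $\sigma=1/p_M-1/\bar p^*$. Also $\sigma\le1/N$, with equality only where all exponents coincide. Following \cite{Fan}, let $W^{1,\vec p(\cdot)}(\Omega)$ be the space of functions with finite norm $\|u\|_{L^{p_M(\cdot)}}+\sum_i\|\partial_iu\|_{L^{p_i(\cdot)}}$. Let $W_0^{1,\vec p(\cdot)}(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in this space. We assume:
\begin{enumerate}
\item[\hyp P] $|p_i(x)-p_i(y)|\log(e+1/|x-y|)\le C$ for all $i$ and all $x\ne y$ in $\Omega$, and $\inf_\Omega\sigma>0$.
\end{enumerate}
The condition on $\sigma$ is automatic if $N=2$, because then $\sigma\ge1/(2p_M)$. It is also automatic if $\bar p\ge N$.

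\begin{theorem}\label{T.var}
Let \hyp P hold. Then $\Phi(x,\xi)=\sum_i|\xi_i|^{p_i(x)}$ satisfies \hyp A, \hyp D, \hyp W and \hyp S. If $\sup_\Omega\bar p<N$, then \hyp G holds for $\mathcal G(x,t)=t^{\bar p^*(x)}$, and we have the following.
\begin{enumerate}
\item[(i)] $W_0^{1,\vec p(\cdot)}(\Omega)\hookrightarrow L^{\bar p^*(\cdot)}(\Omega)$.
\item[(ii)] If $\Omega$ is a product of bounded intervals, then $W^{1,\vec p(\cdot)}(\Omega)\hookrightarrow L^{\bar p^*(\cdot)}(\Omega)$.
\item[(iii)] Suppose that $|\Omega|<\infty$, or that $\Omega=\RN$ and $|p_i(x)-p_{i,\infty}|\log(e+|x|)\le C$ for some constants $p_{i,\infty}$. Then
\[
\|u\|_{L^{\bar p^*(\cdot)}(\Omega)}\le C\sum_{i=1}^N\|\partial_iu\|_{L^{p_i(\cdot)}(\Omega)},\qquad u\in C_c^\infty(\Omega).
\]
\end{enumerate}
If instead $\bar p\ge N$ in $\Omega$ and $|\Omega|<\infty$, then $\int_\Omega\exp(c|u|^{N'})\dd x\le C$ for all $u\in X^\Phi(\Omega)$ with $\|\nabla u\|_\Phi\le1$.
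\end{theorem}

The gap in \hyp P cannot be closed, even at one point.

\begin{theorem}\label{T.counter}
Let $N\ge3$. There are a cube $\Omega$ centered at the origin and exponents $p_i>1$, real analytic near $\overline\Omega$, such that $\bar p<N$ on $\overline\Omega$ and $p_M<\bar p^*$ on $\overline\Omega\setminus\{0\}$, but $W_0^{1,\vec p(\cdot)}(\Omega)$ does not embed into $L^{\bar p^*(\cdot)}(\Omega)$.
\end{theorem}

For the second model, let $1\le p_1\le\dots\le p_N$ and $\theta>1$ be constants with $\sigma>0$ and $\bar q:=\theta\bar p<N$. For a weight $a\ge0$, define $P(\xi):=\sum_i|\xi_i|^{p_i}$ and
\begin{equation}\label{dp}
\Phi(x,\xi):=P(\xi)+a(x)P(\xi)^\theta,\qquad\mathcal G(x,t):=t^{\bar p^*}+a(x)^{\bar q^*/\bar q}\,t^{\bar q^*}.
\end{equation}
Here $\Phi$ is comparable to the second integrand in \eqref{models} with $q_i=\theta p_i$. The function $\mathcal G$ is the critical function of \cite{HH,HW}, formed with the harmonic means.

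\begin{theorem}\label{T.dp}
Let $\Omega$ be bounded and nonempty, and let $0<\alpha\le1$.
\begin{enumerate}
\item[(i)] If $\theta\le1+\alpha\sigma$ and $0\le a\in C^{0,\alpha}(\overline\Omega)$, then the functions \eqref{dp} satisfy \hyp A, \hyp D, \hyp W, \hyp G and \hyp S. In particular, $\|u\|_{\mathcal G}\le C\|\nabla u\|_\Phi$ on $X^\Phi(\Omega)$.
\item[(ii)] If $\theta>1+\alpha\sigma$, then there is $0\le a\in C^{0,\alpha}(\overline\Omega)$ for which this inequality fails on $C_c^\infty(\Omega)$ for every $C$.
\end{enumerate}
\end{theorem}

On bounded sets, Theorem~\ref{T.ccp} therefore applies to both models at their critical growth.

\subsection{Proofs of Theorems~\ref{T.var}--\ref{T.dp}}${}$

\medskip
For exponents $p_i\ge1$ and $s>0$, the box $Q_s:=\prod_i[-s^{1/p_i},s^{1/p_i}]$ satisfies
\begin{equation}\label{box}
N^{-1}Q_s\subset\Big\{\xi:\sum_i|\xi_i|^{p_i}\le s\Big\}\subset Q_s,\qquad|Q_s|^{1/N}=2s^{1/\bar p}.
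\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{T.var}}]
Conditions \hyp A and \hyp D are clear. By \eqref{box}, $r_\lambda(x)\approx\lambda^{1/\bar p(x)-1/N}$. Every $z\in W_\lambda(x)$ satisfies $|z_i|\lambda^{1/p_i(x)}\le r_\lambda(x)$, so
\[
\diam W_\lambda(x)\le C\lambda^{-\inf\sigma}.
\]
This is \hyp S. If $y-x\in W_\lambda(x)$, then \hyp P gives $|p_i(x)-p_i(y)|\log\lambda\le C$. Hence $\lambda^{1/p_i(y)}\approx\lambda^{1/p_i(x)}$, and \hyp W follows from \eqref{box}.

If $\bar p\ge N$, then $r_\lambda\le C$, and so $h(x,\lambda)^{N'}\le C(1+\log\lambda)$ for $\lambda\ge1$. Thus $\exp(ct^{N'})\le e(1+\Phi_N(x,t))$, and the last assertion follows from Corollary~\ref{C.norm}(i).

Now let $\sup\bar p<N$. Then $r_\lambda(x)\approx\lambda^{1/\bar p^*(x)}$ with $\bar p^*$ bounded, which gives \hyp G.

(i) Let $u$ have norm at most one, and extend it by zero. Then $\int_\Omega|u|^{p_M(x)}\dd x\le1$ and $\int_\Omega\Phi(x,\nabla u)\dd x\le N$. Corollary~\ref{C.norm}(ii) bounds the integral of $|u|^{\bar p^*(x)}$ over $\{|u|>1\}$. On the remaining set, $|u|^{\bar p^*(x)}\le|u|^{p_M(x)}$.

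(ii) Extend $u$ and the exponents by even reflections to the concentric box of triple size. This preserves \hyp P. Multiply the extension by a smooth function that equals one on $\Omega$ and has compact support in the larger box. The norm grows by at most a constant factor, because $L^{p_M(\cdot)}\hookrightarrow L^{p_i(\cdot)}$ on bounded sets. The argument for (i) applies to the product.

(iii) If $|\Omega|<\infty$, use Corollary~\ref{C.norm}(i) and Lemma~\ref{L.G}. For $\Omega=\RN$ we use the following form of Cianchi's theorem \cite{Cia}. Let $\Psi:\RN\to[0,\infty)$ be convex and even and vanish only at $0$, and suppose that
\[
h_\Psi(\lambda):=\Big(\int_0^\lambda|\{\Psi\le s\}|^{1/(N-1)}s^{-N'}\dd s\Big)^{1/N'}<\infty\quad\text{for }\lambda>0.
\]
Then every nonzero $u\in C_c^\infty(\RN)$ satisfies $\int h_\Psi^{-1}\big(|u|/(CI^{1/N})\big)\dd x\le I$, where $I:=\int\Psi(\nabla u)\dd x$.

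Put $\omega(x):=(e+|x|)^{-N-1}$. If $s(\cdot)$ is one of the exponents $p_i$ or $\bar p^*$, with limit $s_\infty$ at infinity, then
\begin{equation}\label{decay}
t^{s(x)}\le Ct^{s_\infty}+\omega(x)\quad\text{and}\quad t^{s_\infty}\le Ct^{s(x)}+\omega(x)\qquad\text{for }0\le t\le1 .
\end{equation}
Indeed, this is trivial for $t\le\omega(x)$, and otherwise it follows from the decay assumption. Let $\psi_i(t):=t^{p_{i,\infty}}$ on $[0,1]$, continued by its tangent line for $t>1$, and put $\Psi(\xi):=\sum_i\psi_i(|\xi_i|)$. By \eqref{box}, $h_\Psi(\lambda)\approx\lambda^{1/\bar p_\infty^*}$ for $\lambda\le1$.

Suppose that $\int\Phi(x,\nabla u)\dd x\le1$. By \eqref{decay} we have $I\le C$, and Cianchi's theorem gives $\int\min\{|u|,1\}^{\bar p_\infty^*}\dd x\le C$. Hence $|\{|u|>1\}|\le C$, and $\int_{\{|u|\le1\}}|u|^{\bar p^*(x)}\dd x\le C$ by \eqref{decay}. Corollary~\ref{C.norm}(ii) bounds the remaining integral.
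\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T.counter}}]
Fix $p_0\in(1,N-1)$ and define $q_0$ by $\frac1{q_0}=\frac1{p_0}-\frac1{N-1}$. Write $x=(x',x_N)$. On $\Omega:=(-b,b)^N$ set
\[
\frac1{p_i(x)}:=\frac1{p_0}+x_N^2\quad(i<N),\qquad\frac1{p_N(x)}:=\frac1{q_0}+x_N^2+|x|^2 .
\]
For small $b$ we have $p_i>1$ and $p_M=p_N$ on $\overline\Omega$. A direct computation gives
\[
\frac1{\bar p(x)}-\frac1N=\frac1{q_0}+x_N^2+\frac{|x|^2}N .
\]
Thus $\bar p<N$, and $\sigma(x)=|x|^2/N'$ vanishes only at the origin.

Put $\beta:=\frac12(\frac{q_0}{p_0}-1)>0$. For large $T$ define $w,\eps>0$ by
\[
e^{p_0T}w^{N-1-p_0}=T^{1/2},\qquad q_0^2\eps T=\beta\log T .
\]
Raising the first identity to the power $q_0/p_0$ gives $e^{q_0T}w^{N-1}=T^{\beta+1/2}$. Note that $T(w+\eps^2)\to0$ as $T\to\infty$. Choose $z'\in\R^{N-1}$ with $|z'|^2=\eps$. Fix $\psi\in C_c^\infty(\R^{N-1})$ and $\zeta\in C_c^\infty(-b,b)$, with values in $[0,1]$ and equal to one near the origin. For large $T$ the function
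\[
u_T(x):=e^T\psi\Big(\frac{x'-z'}w\Big)\zeta(x_N)
\]
belongs to $C_c^\infty(\Omega)$. On its support $|x'|^2=\eps+O(w)$, and therefore
\[
p_i(x)\le p_0-cx_N^2\quad(i<N),\qquad p_N(x)\le q_0-q_0^2\eps+C/T-cx_N^2 .
\]
Since $e^T/w\ge e^T$ and $\int_\R e^{-cTx_N^2}\dd x_N\le CT^{-1/2}$, we obtain
\begin{align*}
\int_\Omega|\partial_iu_T|^{p_i(x)}\dd x&\le Cw^{N-1}(e^T/w)^{p_0}\,T^{-1/2}=C\qquad(i<N),\\
\int_\Omega\big(|u_T|^{p_N(x)}+|\partial_Nu_T|^{p_N(x)}\big)\dd x&\le Cw^{N-1}e^{q_0T}\,T^{-\beta}\,T^{-1/2}=C .
\end{align*}
So $u_T$ is bounded in $W_0^{1,\vec p(\cdot)}(\Omega)$.

On the other hand, the set where $u_T=e^T$ and $|x_N|\le T^{-1/2}$ has measure at least $cw^{N-1}T^{-1/2}$. On this set $\bar p^*(x)\ge q_0-q_0^2\eps/N-C/T$. Hence
\[
\int_\Omega|u_T|^{\bar p^*(x)}\dd x\ge cw^{N-1}T^{-1/2}e^{q_0T}T^{-\beta/N}=cT^{\beta/N'}\to\infty .
\]
Since $\bar p^*$ is bounded, $\|u_T\|_{L^{\bar p^*(\cdot)}}\to\infty$.
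\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T.dp}}]
(i) Conditions \hyp A and \hyp D hold because $a$ is bounded. For $\lambda\ge1$, let $s=s(x,\lambda)$ solve $s+a(x)s^\theta=\lambda$. Then $c\lambda^{1/\theta}\le s\le\lambda$ and $K_\lambda(x)=\{P\le s\}$. By \eqref{box},
\[
r_\lambda(x)\approx s^{1/\bar p}\lambda^{-1/N}\le s^{1/\bar p^*},\qquad\text{and so}\qquad\diam W_\lambda(x)\le Cs^{-\sigma}.
\]
This proves \hyp S. If $y-x\in W_\lambda(x)$, then $|a(y)-a(x)|\le Cs^{-\alpha\sigma}\le Cs^{1-\theta}$, and therefore
\[
s+a(y)s^\theta\approx s+a(x)s^\theta=\lambda .
\]
By convexity $s(y,\lambda)\approx s(x,\lambda)$, which gives \hyp W. Finally, $s\approx\min\{\lambda,(\lambda/a(x))^{1/\theta}\}$, so that
\[
r_\lambda(x)\approx\min\big\{\lambda^{1/\bar p^*},\,a(x)^{-1/\bar q}\lambda^{1/\bar q^*}\big\}.
\]
This is \hyp G. The inequality follows from Corollary~\ref{C.norm}(i) and Lemma~\ref{L.G}.

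(ii) Choose cubes $\mathcal Q_j\subset\Omega$, $j\ge1$, with sides parallel to the axes and centers $z^j$, whose projections onto the $x_N$-axis are pairwise disjoint. For $s_j\ge1$ put $\ell_{ij}:=s_j^{1/\bar p^*-1/p_i}$. Then $\ell_{ij}\le\ell_{Nj}=s_j^{-\sigma}$ and $\prod_i\ell_{ij}=1/s_j$. Fix $\psi\in C_c^\infty(-1,1)$ with $\psi=1$ on $[-\frac12,\frac12]$, and define
\[
u_j(x):=s_j^{1/\bar p^*}\prod_{i=1}^N\psi\Big(\frac{x_i-z_i^j}{\ell_{ij}}\Big),\qquad a_j(x):=js_j^{1-\theta}\Big(1-\frac{j|x_N-z_N^j|}{\ell_{Nj}}\Big)_+ .
\]
The $\alpha$-H\"older seminorm of $a_j$ and its maximum are at most $j^{1+\alpha}s_j^{1-\theta+\alpha\sigma}$. Since $\theta>1+\alpha\sigma$, we can choose $s_j$ so large that this number is at most one and $z^j+[-\ell_{Nj},\ell_{Nj}]^N\subset\mathcal Q_j$. Then $a:=\sup_ja_j$ belongs to $C^{0,\alpha}(\overline\Omega)$, and $a=a_j$ on $\mathcal Q_j$.

We have $P(\nabla u_j)\le Cs_j$. The support of $u_j$ has measure at most $C/s_j$, and the part of it where $a>0$ has measure at most $C/(js_j)$. Hence
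\[
\int_\Omega\Phi(x,\nabla u_j)\dd x\le C+C\,js_j^{1-\theta}\,s_j^\theta\,\frac1{js_j}\le C .
\]
On a set of measure $1/(js_j)$ we have $u_j=s_j^{1/\bar p^*}$ and $a\ge\frac12js_j^{1-\theta}$. Since $\frac{1-\theta}{\bar q}+\frac1{\bar p^*}=\frac1{\bar q^*}$, it follows that
\[
\int_\Omega\mathcal G(x,|u_j|)\dd x\ge c\,j^{\bar q^*/\bar q}\,s_j\,\frac1{js_j}=c\,j^{\bar q^*/\bar q-1}\to\infty .
\]
Thus $\|\nabla u_j\|_\Phi$ stays bounded while $\|u_j\|_{\mathcal G}\to\infty$.
\end{proof}

\end{document}
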